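\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\alow}{\mathbf a}
\newcommand{\adag}{\mathbf a^\dagger}

\begin{document}

\title[Braak's conjecture in density one]{The quantum Rabi model:
A short proof of the density one theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rudnick's density one form of Braak's conjecture
for the quantum Rabi model. The original argument rests on the eigenvalue
asymptotics of Boutet de Monvel and Zielinski. We derive these from scratch,
with a slightly better remainder, using one telescoping sum and Fej\'er's
classical formula for Laguerre polynomials.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the position of the large eigenvalues of the quantum Rabi
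Hamiltonian
\[
H=\adag\alow+\Delta\sigma_z+g\sigma_x(\alow+\adag).
\]
Here $\sigma_x,\sigma_z$ are Pauli matrices and $\adag,\alow$ are the ladder
operators of a harmonic oscillator. We fix $g>0$ and $\Delta>0$. Implied
constants, and the meaning of ``large'', depend only on these two numbers.

Parity splits $H$ into the direct sum of two Jacobi matrices,
\[
H_\pm=\adag\alow+g(\alow+\adag)\pm\Delta(-1)^{\adag\alow},
\]
each with simple, discrete spectrum $E_0^\pm<E_1^\pm<\cdots$. The numbers
$x_n^\pm=E_n^\pm+g^2$ are called the shifted eigenvalues.

Braak \cite{Braak} conjectured that each parity class has zero, one or two
shifted eigenvalues between consecutive integers, and that neither zero nor
two occurs twice in a row. Rudnick \cite[Theorem 1.2]{Rudnick} proved that a
more precise pattern holds for almost all intervals. We reprove his theorem,
with $O(N^{3/4}\log N)$ exceptions in place of his $O(N^{3/4+o(1)})$.

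\begin{thm}\label{thm:main}
The following holds for all $n\le N$ with $O(N^{3/4}\log N)$ exceptions. One
parity class has exactly two shifted eigenvalues in $(n,n+1)$, and none in
$(n-1,n)$ or $(n+1,n+2)$. The other class has none in $(n,n+1)$, and exactly
two in each of $(n-1,n)$ and $(n+1,n+2)$. None of $n-1,n,n+1$ is a shifted
eigenvalue.

In particular, $[n,n+1]$ contains exactly two shifted eigenvalues for a set
of $n$ of density one.
\end{thm}

Braak's rules are now known to fail for some parameters (Lanuza
\cite{Lanuza}, Batchelor and Li \cite{BL}), and to hold whenever
$n\ge g^2+\Delta$ \cite{BL}. The latter result does not give
Theorem~\ref{thm:main}, because the rules allow every interval to contain one
eigenvalue of each parity.

The difficulty of Theorem~\ref{thm:main} lies in the following asymptotic
formula.

\begin{thm}\label{thm:asymp}
Let $\theta_n=4g\sqrt n-\pi/4$. As $n\to\infty$,
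\[
x_n^\pm=n\pm\frac{\Delta}{\sqrt{2\pi g}}\,
\frac{(-1)^n\cos\theta_n}{n^{1/4}}+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
\end{thm}

With remainder $O(n^{-1/2+o(1)})$, this is due to Boutet de Monvel and
Zielinski \cite{BZ}, in a paper of more than fifty pages. The approximation
itself goes back to \cite{FKU}. Rudnick quotes the formula from \cite{BZ}, as
does the recent study of the spacings in \cite[\S9.3]{Batchelor}. (The sign
in \cite{Rudnick} is $\mp$; this only exchanges the names of the two
classes.)

Our contribution is the proof of Theorem~\ref{thm:asymp} in
\S\ref{sec:asymp}, which takes about two pages. As in Yanovich's proof of the
two-term formula \cite{Yanovich}, we view $H_\pm$ as a bounded perturbation
of a displaced oscillator. The closest result in that framework is a general
theorem of Ianovich \cite[\S3]{Ianovich}, applied there to the two-photon
model (for which see also \cite{BZ2}). It is proved by conjugating to a
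compact perturbation and expanding Riesz projections, and to apply it one
must separately estimate the off-diagonal entries of the perturbation.

We replace all of these steps by a single inequality, Lemma~\ref{lem:flat}.
Since it holds for approximate eigenvectors of the displaced oscillator, it
applies directly to the unknown eigenvector, and the eigenvalue can then be
read off from one coordinate of the eigenvalue equation. The quadratic form
used to prove the lemma is of Tur\'an type, a familiar device for Jacobi
matrices; compare \cite{Dombrowski,ST}.

Beyond basic spectral theory, the only result we quote is Fej\'er's formula
\cite[Theorem 8.22.1]{Szego} for the Laguerre polynomials
$L_n(y)=\sum_{j=0}^n\binom nj(-y)^j/j!$. It states that for fixed $y>0$,
\begin{equation}\label{eq:Fejer}
e^{-y/2}L_n(y)=\frac{\cos(2\sqrt{ny}-\pi/4)}{\sqrt\pi\,(ny)^{1/4}}
+O_y(n^{-3/4}).
\end{equation}

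We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:asymp}. Here we
follow Rudnick's division into good and bad $n$, with a direct count in place
of his appeal to uniform distribution.

\section{The spectrum near a good $n$}

For $|m-n|\le2$ we have $\theta_m=\theta_n+O(n^{-1/2})$. So by
Theorem~\ref{thm:asymp} there is a constant $K$ such that, for large $n$ and
these $m$,
\begin{equation}\label{eq:local}
x_m^\pm-m=\pm\frac{(-1)^m\Delta}{\sqrt{2\pi g}\;m^{1/4}}
\big(\cos\theta_n+\eta^\pm_{m,n}\big),\qquad
|\eta^\pm_{m,n}|\le K\frac{\log n}{n^{1/4}}.
\end{equation}
Call $n$ \emph{good} if $|\cos\theta_n|>Kn^{-1/4}\log n$, and \emph{bad} if
not.

\begin{prop}\label{prop:good}
Every large good $n$ has the properties listed in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
By \eqref{eq:local}, the deviations $x_m^\pm-m$ with $|m-n|\le2$ are nonzero,
alternate in sign with $m$, and have opposite signs in the two classes. Write
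$(y_m)$ for the class with $y_n>n$, and $(y'_m)$ for the other. Then
\begin{multline*}
y_{n-1}<n-1<y'_{n-1}<y'_n<n<y_n<y_{n+1}\\
<n+1<y'_{n+1}<y'_{n+2}<n+2<y_{n+2}.
\end{multline*}
Also $y'_{n-2}<n-1$ and $y'_{n+3}>n+2$, because $y'_m-m\to0$. Both sequences
increase, so the display shows every shifted eigenvalue in $[n-1,n+2]$.
\end{proof}

\section{Counting the bad $n$'s}

The positive zeros of $s\mapsto\cos(4gs-\pi/4)$ are
$s_j=\frac{\pi}{4g}(j+\frac34)$, $j\ge0$. Since
$|\cos\theta|\ge\frac2\pi\operatorname{dist}(\theta,\frac\pi2+\pi\mathbb Z)$,
a large bad $n\le N$ satisfies $|\sqrt n-s_j|\ll n^{-1/4}\log n$ for some
$j\ll\sqrt N$. Multiplying by $\sqrt n+s_j\ll\sqrt n$ gives
\[
|n-s_j^2|\ll N^{1/4}\log N.
\]
There are $O(\sqrt N)$ choices of $j$, and $O(N^{1/4}\log N)$ choices of $n$
for each. Hence there are $O(N^{3/4}\log N)$ bad $n\le N$. Together with
Proposition~\ref{prop:good}, this gives Theorem~\ref{thm:main}.

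\section{Proof of Theorem~\ref{thm:asymp}}\label{sec:asymp}

We begin with the standard displacement of the oscillator. Work in the
Bargmann space of entire functions $f$ with
$\|f\|^2=\frac1\pi\int_{\mathbb C}|f(z)|^2e^{-|z|^2}d^2z<\infty$, where
$\adag=z$ and $\alow=d/dz$. Differential operators are taken on their maximal
domains. The operator $A=\adag\alow$ satisfies $Ae_k=ke_k$ in the orthonormal
basis $e_k=z^k/\sqrt{k!}$, $k\ge0$, and $(-1)^Af(z)=f(-z)$. We write
$f_k=\langle f,e_k\rangle$, and call $f$ real if all the $f_k$ are real.

The unitary map $Tf(z)=e^{gz-g^2/2}f(z-g)$ satisfies $T(\alow+g)=\alow T$ and
$T(\adag+g)=\adag T$. Since
$H_\pm+g^2=(\adag+g)(\alow+g)\pm\Delta(-1)^A$, the numbers $x_n^\pm$ are the
eigenvalues of $A\pm\Delta R$, where $R=T(-1)^AT^{-1}$. Explicitly,
\[
Rf(z)=e^{bz-b^2/2}f(b-z),\qquad b=2g.
\]
Thus $R=R^*=R^{-1}$, and $R$ has a real matrix. Its $n$-th diagonal entry is
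the coefficient of $z^n$ in $e^{bz-b^2/2}(b-z)^n$, so by \eqref{eq:Fejer},
\begin{equation}\label{eq:diag}
R_{nn}=(-1)^ne^{-b^2/2}L_n(b^2)
=\frac{(-1)^n\cos\theta_n}{\sqrt{2\pi g}\;n^{1/4}}+O(n^{-3/4}).
\end{equation}
Finally, $R\alow R=b-\alow$ and $R\adag R=b-\adag$, so that
\[
B:=RAR=A+b^2-b(\alow+\adag).
\]

The key point is that an approximate eigenvector of $B$ is spread thinly over
the basis $(e_k)$.

\begin{lem}\label{lem:flat}
Let $x$ be large, and let $u$ be a real unit vector with
$\|(B-x)u\|\le\Delta+1$. Then
\[
\sum_{k\ge0}\frac{u_k^2}{1+|k-x|}\ll\frac{\log x}{\sqrt x}.
\]
\end{lem}

\begin{proof}
Put $c_k=b\sqrt k$, $d_k=k+b^2-x$ and $u_{-1}=0$. The vector $r=(B-x)u$ has
coordinates $r_k=d_ku_k-c_{k+1}u_{k+1}-c_ku_{k-1}$. Let
\[
S_k=c_k^2(u_k^2+u_{k-1}^2)-c_kd_ku_ku_{k-1}.
\]
Using $c_{k+1}^2-c_k^2=b^2$ and $d_{k+1}-d_k=1$, we find
\[
S_{k+1}-S_k=b^2u_k^2-c_{k+1}u_ku_{k+1}-r_k(c_{k+1}u_{k+1}-c_ku_{k-1}).
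\]
Now sum, starting from $S_0=0$. As $c_k$ is increasing and $\|u\|=1$, the
Cauchy--Schwarz inequality gives
\[
S_k\le b^2+c_k(1+2\|r\|).
\]

If $|k-x|\le g\sqrt x$, then $|d_k|\le g\sqrt x+b^2\le c_k$ for large $x$,
and so $S_k\ge\frac12c_k^2u_k^2$. Comparing the two bounds for $S_k$ gives
$u_k^2\ll x^{-1/2}$. These $k$ therefore contribute $O(x^{-1/2}\log x)$ to
the sum in the lemma. The remaining $k$ contribute at most
$\|u\|^2/(g\sqrt x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $-\Delta\le t\le\Delta$; all estimates below are uniform in $t$. Let $x$
be a large eigenvalue of $A+tR$, with real unit eigenvector $\psi$, and let
$n$ be an integer nearest to $x$. Put $\varepsilon=n^{-1/2}\log n$.
Lemma~\ref{lem:flat} applies to both $u=R\psi$ and $v=Re_n$, since
\[
(B-x)u=R(A-x)\psi=-t\psi,\qquad (B-x)v=(n-x)v.
\]

In coordinates, the eigenvalue equation reads
\begin{equation}\label{eq:coord}
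(x-k)\psi_k=tu_k.
\end{equation}
For $k\ne n$ we have $|k-x|\ge\frac12$, and hence
$|\psi_k|\le3\Delta|u_k|/(1+|k-x|)$. By the lemma,
\[
\sum_{k\ne n}\big(\psi_k^2+|v_k\psi_k|\big)
\ll\sum_{k\ge0}\frac{u_k^2+v_k^2}{1+|k-x|}\ll\varepsilon.
\]
It follows that $\psi_n^2=1-O(\varepsilon)$, and that
$u_n=\langle\psi,v\rangle=R_{nn}\psi_n+O(\varepsilon)$. Taking $k=n$ in
\eqref{eq:coord} and dividing by $\psi_n$, we obtain
\begin{equation}\label{eq:first}
x=n+tR_{nn}+O(n^{-1/2}\log n).
\end{equation}

It remains to check that $n$ is the index of $x$. Let
$x_0(t)\le x_1(t)\le\cdots$ be the eigenvalues of $A+tR$. Then $x_m(0)=m$,
and $|x_m(t)-x_m(t')|\le|t-t'|$ by the min--max principle. If $m$ is large,
then so is $x_m(t)\ge m-\Delta$. By \eqref{eq:first} and \eqref{eq:diag},
$x_m(t)$ then lies within $\frac14$ of an integer for every
$t\in[-\Delta,\Delta]$. By continuity this integer is always $m$. Thus
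\eqref{eq:first} holds with $x=x_n(t)$ for all large $n$. Setting
$t=\pm\Delta$ and inserting \eqref{eq:diag} completes the proof.
\end{proof}

\end{document}
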